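\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Spc}{\mathscr{S}}
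\newcommand{\PS}{\mathscr{P}_\Sigma}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}

\title[Exactness in presentable $\infty$-categories]{Exactness in presentable $\infty$-categories:\\
Para-varieties, descent and Giraud's axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the left exact localizations of $\infty$-categories of algebras over algebraic theories. They are the presentable $\infty$-categories in which groupoid objects are effective and in which filtered colimits and geometric realizations are universal. This extends a theorem of Vitale to $\infty$-categories and is a non-additive Gabriel--Popescu theorem. The condition on geometric realizations has no classical counterpart. We show that it is automatic under Whitehead's principle, and that it cannot be dropped in general: families of $\mathbb{E}_\infty$-algebras satisfy the classical axioms of Giraud and of Vitale, but form neither an $\infty$-topos nor such a localization.
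\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several basic theorems of category theory recognize left exact localizations by exactness properties. Giraud's theorem says that the localizations of presheaf categories are the Barr-exact categories with disjoint universal coproducts and a set of generators \cite[Expos\'e IV, Th\'eor\`eme 1.2]{SGA4}. The Gabriel--Popescu theorem says that the localizations of module categories are the cocomplete abelian categories with exact filtered colimits and a generator \cite{GP}. Vitale removed additivity from the latter result: a cocomplete category is a localization of the category of algebras over a Lawvere theory if and only if it is Barr-exact, has a regular generator, and has left exact filtered colimits \cite{Vitale}.

Two of these theorems have known analogues for $\infty$-categories. Lurie proved that a presentable $\infty$-category is an $\infty$-topos if and only if its groupoid objects are effective, its coproducts are disjoint, and \emph{all} of its colimits are universal \cite[Theorem 6.1.0.6]{HTT}; see also the work of To\"en--Vezzosi \cite{TV} and Rezk \cite{Rezk}. Dheer recently supplied the part of Giraud's theorem that concerns sites \cite{Dheer}. Lurie also proved a Gabriel--Popescu theorem for prestable $\infty$-categories \cite[Theorems C.2.1.6 and C.2.4.1]{SAG}. Barr-exactness for $\infty$-categories was developed by Stefanich, who identified the additive exact $\infty$-categories with the finitely complete prestable ones \cite{Stefanich}.

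This leaves two related problems.
\begin{enumerate}
\item Which $\infty$-categories are left exact localizations of \emph{homotopy varieties}, that is, of $\infty$-categories of algebras over algebraic theories (cf.\ \cite{Rosicky})?
\item The classical axioms ask for universality only of quotients and of coproducts or filtered colimits. Are they still sufficient for $\infty$-categories? In particular, is the stronger hypothesis in Lurie's theorem needed?
\end{enumerate}
The localizations in (1) are called \emph{para-varieties}. The name comes from Joyal's notes \cite{Joyal}, which are written without proofs. To our recollection an extension of Vitale's theorem is already envisaged there, and we do not claim the idea that one should exist. We know of no proof of such a theorem, and of no answer to (2). The purpose of this article is to solve both problems.

\subsection{Para-varieties}
Our first result answers (1).

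\begin{thmintro}\label{intro.A}
For a presentable $\infty$-category $\E$, the following are equivalent:
\begin{enumerate}
\item $\E$ is a para-variety,
\item sifted colimits in $\E$ satisfy descent,
\item groupoid objects in $\E$ are effective, and filtered colimits and geometric realizations in $\E$ are universal.
\end{enumerate}
\end{thmintro}

\noindent We prove this as Theorem~\ref{thm.main}. The outline of the proof is that of \cite[Proposition 6.1.5.2]{HTT}, but the argument given there depends on disjoint universal coproducts, which are not available here. Their role is taken over by filtered colimits. Condition (3) does not say that these are left exact, and Section~\ref{sec.filtered} is devoted to proving that they are. One consequence is that the algebras over any $\infty$-operad in any stable presentably symmetric monoidal $\infty$-category form a para-variety (Example~\ref{ex.algebras}).

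\subsection{Whitehead's principle}
An exact $\infty$-category satisfies \emph{Whitehead's principle} if its $\infty$-connective maps are equivalences. Under this hypothesis, Vitale's theorem holds as originally stated, with an arbitrary choice of generators.

\begin{thmintro}\label{intro.B}
Let $\E$ be a presentable exact $\infty$-category that satisfies Whitehead's principle. Then $\E$ is a para-variety if and only if its filtered colimits are left exact. In that case, for every set of generators, $\E$ is a left exact localization of the homotopy variety whose theory consists of the finite coproducts of these generators.
\end{thmintro}

\noindent This is Theorem~\ref{thm.whitehead}. Without Whitehead's principle, we show that the canonical presentation of $\E$ is still left exact up to $\infty$-connective maps (Proposition~\ref{prop.approx}).

\subsection{The classical axioms do not suffice}
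In general, the answer to (2) is negative. One example serves for both Giraud's theorem and Vitale's.

\begin{thmintro}\label{intro.C}
Let $k$ be a field, and let $\F$ be the $\infty$-category of families of $\mathbb{E}_\infty$-algebras over $k$ indexed by spaces. Then $\F$ is compactly generated and exact, has a generator, has disjoint universal coproducts and left exact filtered colimits, is cartesian closed, and has a subobject classifier. However, geometric realizations in $\F$ are not universal, so that $\F$ is neither an $\infty$-topos nor a para-variety.
\end{thmintro}

\noindent See Theorem~\ref{thm.counter}. Families of objects in a presentable $\infty$-category were studied by Hoyois \cite{Hoyois}, who determined when they form an $\infty$-topos. What we add is that the classical axioms can hold when his criterion fails.

\subsection*{Conventions}
Our terminology follows \cite{HTT}. In addition:
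\begin{itemize}
\item $\Spc$ denotes the $\infty$-category of spaces, and $y$ denotes a Yoneda embedding.
\item Limits and colimits are small. A \emph{geometric realization} $|X_\bullet|$ is the colimit of an arbitrary simplicial object.
\item A \emph{left exact localization} is a functor that preserves finite limits and has a fully faithful right adjoint.
\item The iterated diagonals of a map $f$ are written $\Delta^n f$, with $\Delta^0 f=f$.
\end{itemize}

\section{Preliminaries}\label{sec.prelim}

We collect the definitions and the standard facts that will be needed, and we record a way of embedding a presentable $\infty$-category into an $\infty$-topos.

\subsection{Exact \texorpdfstring{$\infty$}{infinity}-categories}
Let $\E$ be an $\infty$-category with finite limits. A simplicial object $G$ is a \emph{groupoid} if $G([n])\simeq G(S)\times_{G(\{s\})}G(S')$ whenever $[n]=S\cup S'$ and $S\cap S'=\{s\}$. It is \emph{effective} if it has a colimit and $G_1\simeq G_0\times_{|G|}G_0$; it is then the \v{C}ech nerve of $G_0\to|G|$. A map is an \emph{effective epimorphism} if its target is the colimit of its \v{C}ech nerve. Every map with a section is an effective epimorphism.

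\begin{definition}
We call $\E$ \emph{exact} if its groupoid objects are effective and its effective epimorphisms are stable under base change.
\end{definition}

\begin{remark}\label{rem.exact}
This is the notion studied in \cite[Section 2]{Stefanich}. We use the following elementary facts about an exact $\infty$-category without further comment. Its slices are exact. Every map factors functorially as an effective epimorphism followed by a monomorphism, its \emph{image}, and these two classes of maps are orthogonal. Base change along an effective epimorphism $U\to Z$ is a conservative functor $\E_{/Z}\to\E_{/U}$.
\end{remark}

\begin{definition}
Suppose that $\E$ has colimits of shape $I$. They are \emph{universal} if all base change functors $\E_{/Z}\to\E_{/W}$ preserve them. They \emph{satisfy descent} if they are universal and if, for every cartesian transformation $X'\to X$ of $I$-shaped diagrams, the maps
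\[
X'_i\to X_i\times_{\colim X}\colim X'
\]
are equivalences. They are \emph{left exact} if $\colim\colon\Fun(I,\E)\to\E$ preserves finite limits.
\end{definition}

\begin{remark}\label{rem.bar}
A pushout $X\sqcup_Z Y$ is the geometric realization of the bar construction $[n]\mapsto X\sqcup Z^{\sqcup n}\sqcup Y$. Hence, if coproducts and geometric realizations are universal in a cocomplete $\infty$-category with finite limits, then all colimits are universal.
\end{remark}

\subsection{Homotopy varieties}
For a small $\infty$-category $\C$ with finite coproducts, let $\PS(\C)\subset\PSh(\C)$ be the full subcategory of presheaves that carry finite coproducts to products. We use the following results from \cite[Propositions 5.5.8.10 and 5.5.8.15, Lemma 5.5.8.14]{HTT}:
\begin{itemize}
\item $\PS(\C)$ is presentable, and is closed under limits and sifted colimits in $\PSh(\C)$.
\item Every object of $\PS(\C)$ is a geometric realization of objects of $\Ind(\C)$. In particular, it receives an effective epimorphism from an object of $\Ind(\C)$.
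\item A functor from $\C$ to a cocomplete $\infty$-category that preserves finite coproducts extends uniquely to a colimit-preserving functor on $\PS(\C)$.
\end{itemize}

\begin{definition}
A \emph{homotopy variety} is an $\infty$-category of the form $\PS(\C)$. A \emph{para-variety} is a presentable $\infty$-category $\E$ that admits a left exact localization $\PS(\C)\to\E$ for some $\C$.
\end{definition}

\begin{construction}\label{con.presentation}
Let $\E$ be presentable. There are arbitrarily large regular cardinals $\kappa$ such that $\E$ is $\kappa$-compactly generated and its full subcategory $\C$ of $\kappa$-compact objects is closed under finite limits \cite[Proposition 5.4.7.4]{HTT}. The inclusion of $\C$ extends to an adjunction
\[
L\colon\PS(\C)\rightleftarrows\E\colon R
\]
in which $R$ is the restricted Yoneda embedding, and hence is fully faithful. The functor $L$ preserves the terminal object, since the latter is representable. We call $L$ a \emph{canonical presentation} of $\E$.
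\end{construction}

\subsection{Embedding into an \texorpdfstring{$\infty$}{infinity}-topos}
The next lemma is a variant of the usual embedding of a regular category into its category of sheaves; compare \cite{GL} and \cite[Section 2.1]{Stefanich}.

\begin{lemma}\label{lem.envelope}
Let $\E$ be a presentable $\infty$-category with left exact filtered colimits, and let $\K$ be a class of effective epimorphisms that is stable under base change. Then there are an $\infty$-topos $\X$ of a larger universe and a fully faithful left exact functor $j\colon\E\to\X$ that preserves small filtered colimits and carries the maps of $\K$ to effective epimorphisms.
\end{lemma}
\begin{proof}
We work with presheaves of large spaces on $\E$. Let $\Sigma$ consist of the following maps:
\begin{enumerate}
\item[(i)] the image $|yU_\bullet|\to yX$ of $y(p)$, where $p\colon U\to X$ is in $\K$ and has \v{C}ech nerve $U_\bullet$,
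\item[(ii)] the map $\colim_\beta yX_\beta\to yX$, where $X=\colim_\beta X_\beta$ is a small filtered colimit in $\E$.
\end{enumerate}
Let $\X$ consist of the presheaves that are local for all base changes of all iterated diagonals of maps in $\Sigma$. By \cite[Theorem 4.3.3]{ABFJ}, $\X$ is an $\infty$-topos, and it is reflective with a left exact reflector that inverts $\Sigma$. It therefore suffices to show that representable presheaves lie in $\X$; we then take $j=y$.

Representable presheaves are local for the maps in $\Sigma$. Moreover, any base change of a map is a colimit of base changes with representable target. So it is enough to see that every base change of $\Delta^n w$, $w\in\Sigma$, with representable target is an equivalence or lies in $\Sigma$.

For type (i) this holds because $w$ is a monomorphism and $\K$ is stable under base change. For type (ii), write $X_\beta\to T_\beta$ for the $n$-th diagonal of $X_\beta\to X$. Then $\Delta^nw$ is the map $\colim yX_\beta\to\colim yT_\beta$. A map from $yW$ to its target factors through some $yT_\alpha$, and the base change along it is
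\[
\colim_{\alpha\to\beta}\,y(W\times_{T_\beta}X_\beta)\to yW.
\]
As filtered colimits in $\E$ are left exact, $\colim X_\beta\to\colim T_\beta$ is the equivalence $\Delta^n(\mathrm{id}_X)$, and consequently $\colim W\times_{T_\beta}X_\beta\simeq W$. The displayed map is thus of type (ii).
\end{proof}

\begin{remark}\label{rem.reflect}
Being fully faithful, $j$ reflects colimits. Being left exact as well, it reflects effective epimorphisms.
\end{remark}

\section{Filtered colimits in exact \texorpdfstring{$\infty$}{infinity}-categories}\label{sec.filtered}

In an abelian category, filtered colimits are exact as soon as directed unions of subobjects distribute over intersections \cite{Tohoku}. This section establishes a non-additive and homotopical version of that fact.

\begin{proposition}\label{prop.filtered}
Let $\E$ be a cocomplete exact $\infty$-category in which filtered colimits are universal. Then filtered colimits in $\E$ are left exact.
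\end{proposition}

The proof is given at the end of the section. Until then we fix $\E$ as in the statement; note that its slices satisfy the same hypotheses. Every filtered $\infty$-category receives a cofinal functor from a directed poset \cite[Section 5.3.1]{HTT}, so we only consider diagrams indexed by a directed poset $J$.

\subsection{Colimits over a fixed object}
If $A$ and $B$ are $J$-shaped diagrams over a fixed object $Z$, then universality and the cofinality of $J\to J\times J$ give
\begin{equation}\label{eq.fixed}
\colim_\beta\,(A_\beta\times_ZB_\beta)\simeq(\colim A)\times_Z(\colim B).
\end{equation}
In particular, the colimit $V$ of a directed family of subobjects $V_\beta\subset Z$ satisfies $V\times_ZV\simeq V$. It is therefore a subobject, which we denote by $\bigcup_\beta V_\beta$.

We also use a cofinality formula. If $V$ is a diagram on the poset of pairs $\beta\le\gamma$ in $J\times J$, then
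\begin{equation}\label{eq.pairs}
\colim_\beta V_{\beta,\beta}\simeq\colim_\beta\,\colim_{\gamma\ge\beta}V_{\beta,\gamma},
\end{equation}
because both sides compute the colimit of $V$.

\begin{lemma}\label{lem.fixed-source}
Let $\beta\mapsto(U\to Z_\beta)$ be a diagram in $\E_{U/}$ that consists of effective epimorphisms, and put $Z=\colim Z_\beta$. Then $\colim_\beta U\times_{Z_\beta}U\to U\times_ZU$ is an equivalence.
\end{lemma}
\begin{proof}
Let $G^\beta$ be the \v{C}ech nerve of $U\to Z_\beta$, and let $G=\colim G^\beta$, so that $G_0=U$. The groupoid conditions for the $G^\beta$ only involve pullbacks over the fixed object $U$. By \eqref{eq.fixed}, $G$ is again a groupoid. Its realization is $\colim|G^\beta|=Z$, and it is effective. Hence $G_1\simeq U\times_ZU$.
\end{proof}

\subsection{Maps that agree in the colimit}
We now drop the surjectivity assumption. As in the abelian case, the idea is to write the colimit as a quotient of a coproduct. Coproducts in $\E$ have no exactness properties, but their summands become retracts after passing to a slice.

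\begin{lemma}\label{lem.agree}
Let $X\colon J\to\E$ have colimit $Y$, and let $f,g\colon W\to X_\alpha$ be maps that become equivalent in $Y$. For $\beta\ge\alpha$, let $E_\beta\to W$ be the equalizer of the two composites $W\to X_\beta$, and let $W_\beta\subset W$ be its image. Then $\bigcup_\beta W_\beta=W$.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is the least element of $J$. Replacing $\E$ by $\E_{/W}$ and $X_\beta$ by $W\times X_\beta$, we may also assume that $W$ is the terminal object $1$. For an object $Z$ under $X_\alpha$, let $P(Z)=1\times_Z1$ be the pullback of the points $f$ and $g$. Thus $E_\beta=P(X_\beta)$.

Put $U=\coprod_{\gamma\in J}X_\gamma$ and $U_\beta=\coprod_{\gamma\le\beta}X_\gamma$. The diagram $\beta\mapsto U_\beta$ is the left Kan extension of the restriction of $X$ to the set of objects of $J$. It thus has colimit $U$ and comes with a natural map to $X$. Define
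\[
Z_\beta:=U\sqcup_{U_\beta}X_\beta\simeq X_\beta\sqcup\coprod_{\gamma\not\le\beta}X_\gamma .
\]
The first description is natural in $\beta$ and shows that $\colim Z_\beta\simeq Y$. The second shows that $U\to Z_\beta$ has a section. It also shows that $X_\beta\to Z_\beta$ has a retraction, which sends the other summands to the point $f$.

We apply Lemma~\ref{lem.fixed-source} to the maps $U\to Z_\beta$ and pull back along $(f,g)\colon1\to U\times U$. This gives $\colim P(Z_\beta)\simeq P(Y)$. The retraction induces a map $P(Z_\beta)\to P(X_\beta)$, so $P(Z_\beta)\to1$ factors through the subobject $W_\beta$. Hence $P(Y)\to 1$ factors through $\bigcup W_\beta$. By assumption $P(Y)\to1$ has a section, and so $\bigcup W_\beta=1$.
\end{proof}

\begin{lemma}\label{lem.kernel}
Let $X\colon J\to\E$ have colimit $Y$, and let $\alpha\in J$. Then
\[
\colim_{\beta\ge\alpha}X_\alpha\times_{X_\beta}X_\alpha\to X_\alpha\times_YX_\alpha
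\]
is an equivalence.
\end{lemma}
\begin{proof}
Assume again that $\alpha$ is the least element. Let $I_\beta\subset X_\beta$ and $I\subset Y$ be the images of $X_\alpha$. The pullbacks in the statement do not change if $X_\beta$ and $Y$ are replaced by these images. By Lemma~\ref{lem.fixed-source}, it therefore suffices to show that $\colim I_\beta\to I$ is an equivalence.

For $\beta\le\gamma$, consider the subobjects
\[
V_{\beta,\gamma}:=X_\beta\times_{X_\gamma}I_\gamma\ \subset\ X'_\beta:=X_\beta\times_YI\ \subset\ X_\beta .
\]
We claim that $\bigcup_\gamma V_{\beta,\gamma}=X'_\beta$. Put $W=X_\beta\times_YX_\alpha$. Let $f\colon W\to X_\beta$ be the first projection, and let $g$ be the composite $W\to X_\alpha\to X_\beta$. These maps become equivalent in $Y$, so $W=\bigcup_\gamma W_\gamma$ in the notation of Lemma~\ref{lem.agree}. The composite of $f|_{E_\gamma}$ with $X_\beta\to X_\gamma$ factors through $X_\alpha$. Thus $f|_{E_\gamma}$, and with it $f|_{W_\gamma}$, factors through $V_{\beta,\gamma}$. It follows that $f$ factors through $\bigcup_\gamma V_{\beta,\gamma}$. But $W\to X'_\beta$ is an effective epimorphism, being a base change of $X_\alpha\to I$. This proves the claim.

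Since $V_{\beta,\beta}=I_\beta$, formula \eqref{eq.pairs} now gives $\colim I_\beta\simeq\colim X'_\beta$. The right side is $I$ by universality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.filtered}]
The terminal object is preserved because $J$ is weakly contractible. Consider diagrams $A\to X\leftarrow B$, and put $Y=\colim X$. For $\alpha\le\beta$ we have
\[
A_\alpha\times_{X_\beta}B_\alpha\simeq(A_\alpha\times B_\alpha)\times_{X_\alpha\times X_\alpha}(X_\alpha\times_{X_\beta}X_\alpha).
\]
By Lemma~\ref{lem.kernel} and universality, the colimit of these objects over $\beta$ is $A_\alpha\times_YB_\alpha$. Using \eqref{eq.pairs} and then \eqref{eq.fixed}, we obtain
\[
\colim_\alpha A_\alpha\times_{X_\alpha}B_\alpha\simeq\colim_\alpha A_\alpha\times_YB_\alpha\simeq(\colim A)\times_Y(\colim B).\qedhere
\]
\end{proof}

\section{Recognizing para-varieties}\label{sec.main}

We can now characterize para-varieties intrinsically.

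\begin{theorem}\label{thm.main}
For a presentable $\infty$-category $\E$, the following are equivalent:
\begin{enumerate}
\item $\E$ is a para-variety,
\item sifted colimits in $\E$ satisfy descent,
\item groupoid objects in $\E$ are effective, and filtered colimits and geometric realizations in $\E$ are universal,
\item every canonical presentation of $\E$ is left exact.
\end{enumerate}
\end{theorem}

We first draw some consequences, and then turn to the proof.

\begin{corollary}\label{cor.closure}
Let $\E$ be a presentable $\infty$-category. Suppose that there is a jointly conservative family of functors from $\E$ to para-varieties, each of which preserves pullbacks and sifted colimits. Then $\E$ is a para-variety.
\end{corollary}
\begin{proof}
Condition (2) asserts that certain maps, formed from pullbacks and sifted colimits, are equivalences. This can be checked after applying the given functors.
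\end{proof}

\begin{example}\label{ex.algebras}
Every $\infty$-topos satisfies (2). So does every stable presentable $\infty$-category. Indeed, there pullbacks commute with colimits, and the fibers of a cartesian transformation of sifted diagrams form an essentially constant diagram, because sifted $\infty$-categories are weakly contractible.

By Corollary~\ref{cor.closure}, para-varieties are closed under forming slices, coslices, diagram $\infty$-categories, and algebras over monads that preserve sifted colimits. In particular, the algebras over a small $\infty$-operad in a presentably symmetric monoidal para-variety form a para-variety, since their limits and sifted colimits are computed on underlying objects \cite[Sections 3.2.2 and 3.2.3]{HA}. This applies, for instance, to all $\mathbb{E}_\infty$-rings, connective or not.
\end{example}

\subsection{Good objects}
Suppose that $\E$ satisfies (3). Then $\E$ is exact, since the universality of geometric realizations applies to \v{C}ech nerves. By Proposition~\ref{prop.filtered}, its filtered colimits are left exact. Fix a canonical presentation $L\colon\PS(\C)\to\E$. Following the proof of \cite[Proposition 6.1.5.2]{HTT}, we make the following definition.

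\begin{definition}
An object $Z\in\PS(\C)$ is \emph{good} if the comparison map
\[
L(A\times_ZB)\to LA\times_{LZ}LB
\]
is an equivalence for all maps $A\to Z\leftarrow B$.
\end{definition}

\begin{lemma}\label{lem.ind-good}
Every object of $\Ind(\C)$ is good.
\end{lemma}
\begin{proof}
First let $Z$ be representable. The comparison map is an equivalence if $A$ and $B$ are representable, because $\C$ is closed under pullbacks in $\E$. Filtered colimits and geometric realizations are universal in both $\PS(\C)$ and $\E$. Hence the source and the target of the comparison map preserve these colimits in $A$ and in $B$ separately. Every object is a geometric realization of filtered colimits of representables, so $Z$ is good.

Next let $Z=\colim Z_\beta$ be a filtered colimit of representables, and put $A_\beta=A\times_ZZ_\beta$ and $B_\beta=B\times_ZZ_\beta$. Then $A$, $B$ and $A\times_ZB$ are the colimits of the $A_\beta$, the $B_\beta$ and the $A_\beta\times_{Z_\beta}B_\beta$, respectively. As filtered colimits in $\E$ are left exact, the comparison map for $Z$ is the colimit of those for the $Z_\beta$.
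\end{proof}

\begin{lemma}\label{lem.cover-good}
If $U\to Z$ is an effective epimorphism in $\PS(\C)$ and $U$ is good, then $Z$ is good.
\end{lemma}
\begin{proof}
Let $U_\bullet$ be the \v{C}ech nerve of $U\to Z$, and put $G=LU_\bullet$. The groupoid conditions for $U_\bullet$ are pullbacks over $U$, so $G$ is a groupoid. Its realization is $LZ$. In particular, $LU\to LZ$ is an effective epimorphism.

We claim that for every $A\to Z$ the map
\[
\varphi_A\colon L(A\times_ZU)\to LA\times_{LZ}LU
\]
is an equivalence. Put $A_\bullet=A\times_ZU_\bullet$ and $H=LA_\bullet$, so that $|H|=LA$. For each vertex of $[n]$ we have $A_n\simeq A_0\times_UU_n$. Since $U$ is good, this gives
\begin{equation}\label{eq.cart}
H_n\simeq H_0\times_{G_0}G_n .
\end{equation}
By \eqref{eq.cart}, each square in the groupoid condition for $H$ is the base change, along $H_0\to G_0$, of the corresponding square for $G$. So $H$ is a groupoid as well. Now $\varphi_A$ is the map $H_0\to|H|\times_{|G|}G_0$ over $|H|$. Since $G$ and $H$ are effective, its base change along the effective epimorphism $H_0\to|H|$ is
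\[
H_1\to H_0\times_{|G|}G_0\simeq H_0\times_{G_0}G_1 .
\]
This is an equivalence by \eqref{eq.cart}, and the claim follows.

Finally, consider $A\to Z\leftarrow B$. Apply the claim to $A$, $B$ and $A\times_ZB$. It identifies the base change of the comparison map along $LU\to LZ$ with
\[
L(A\times_ZB\times_ZU)\to L(A\times_ZU)\times_{LU}L(B\times_ZU).
\]
This is an equivalence because $U$ is good. Hence the comparison map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Assume (3). Every object of $\PS(\C)$ receives an effective epimorphism from an object of $\Ind(\C)$, and so is good by Lemmas~\ref{lem.ind-good} and~\ref{lem.cover-good}. This proves (4), which clearly implies (1).

Assume (1), and let $L\colon\PS(\C)\to\E$ be a left exact localization with right adjoint $R$. Sifted colimits in $\PS(\C)$ satisfy descent because they, and all limits, are computed in $\PSh(\C)$. Let $X$ be a sifted diagram in $\E$, and put $Z=\colim RX$, so that $\colim X=LZ$. Given $W\to LZ$, the object $W'=RW\times_{RLZ}Z$ is the colimit of the $W'\times_ZRX_i$. Applying $L$ shows that $W$ is the colimit of the $W\times_{LZ}X_i$. Given a cartesian transformation $X'\to X$, the transformation $RX'\to RX$ is cartesian, so $RX'_i\simeq RX_i\times_Z\colim RX'$. Applying $L$ once more, we obtain (2).

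Assume (2), and let $G$ be a groupoid. The d\'ecalage $G_{\bullet+1}\to G_\bullet$ is a cartesian transformation whose source has realization $G_0$. Descent gives $G_1\simeq G_0\times_{|G|}G_0$, as in \cite[Proposition 6.1.3.19]{HTT}. Thus (3) holds.
\end{proof}

\section{Whitehead's principle}\label{sec.whitehead}

Vitale's axioms do not mention geometric realizations. In this section we determine how far they go on their own.

\begin{definition}
Let $\E$ be a presentable exact $\infty$-category.
\begin{enumerate}
\item A map $f$ is \emph{$\infty$-connective} if $\Delta^nf$ is an effective epimorphism for all $n\ge0$. We say that $\E$ satisfies \emph{Whitehead's principle} if all such maps are equivalences.
\item A set $\G$ of objects is a \emph{set of generators} if every object receives an effective epimorphism from a coproduct of members of $\G$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm.whitehead}
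Let $\E$ be a presentable exact $\infty$-category that satisfies Whitehead's principle. The following are equivalent:
\begin{enumerate}
\item $\E$ is a para-variety,
\item filtered colimits in $\E$ are left exact.
\end{enumerate}
In this case, let $\G$ be any set of generators, and let $\D\subset\E$ be the full subcategory of finite coproducts of members of $\G$. Then the colimit-preserving extension $\PS(\D)\to\E$ of the inclusion is a left exact localization.
\end{theorem}

If $\G$ has one element, then $\D^\op$ is a one-sorted algebraic theory, as in Vitale's theorem. Combining Theorems~\ref{thm.main} and~\ref{thm.whitehead} with Remark~\ref{rem.bar} and \cite[Theorem 6.1.0.6]{HTT}, we also get the following.

\begin{corollary}
A presentable exact $\infty$-category with left exact filtered colimits and disjoint universal coproducts is an $\infty$-topos if it satisfies Whitehead's principle.
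\end{corollary}

\subsection{Left exactness up to \texorpdfstring{$\infty$}{infinity}-connective maps}
The main step does not use Whitehead's principle.

\begin{proposition}\label{prop.approx}
Let $\E$ be a presentable exact $\infty$-category with left exact filtered colimits, and let $L\colon\PS(\C)\to\E$ be a canonical presentation. Then the comparison map $L(A\times_ZB)\to LA\times_{LZ}LB$ is $\infty$-connective for all $A\to Z\leftarrow B$.
\end{proposition}

For the proof, let $j\colon\E\to\X$ be given by Lemma~\ref{lem.envelope}, with $\K$ the class of all effective epimorphisms. We regard $\E$ as a full subcategory of $\X$. By Remark~\ref{rem.reflect}, a map of $\E$ is $\infty$-connective in $\E$ if and only if it is so in $\X$.

\begin{lemma}\label{lem.local}
Let $U\to T$ be an effective epimorphism in $\X$. If $U$ and $U\times_TU$ lie in $\E$, then so does $T$.
\end{lemma}
\begin{proof}
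The \v{C}ech nerve of $U\to T$ is a groupoid in $\E$. It is therefore the \v{C}ech nerve of an effective epimorphism $U\to Z$ of $\E$. This map remains an effective epimorphism in $\X$, so $T\simeq Z$.
\end{proof}

\begin{construction}
Extend $\C\subset\X$ by colimits to presheaves, and let $a\colon\PS(\C)\to\X$ be the restriction of this extension. It preserves sifted colimits, and it is left exact by \cite[Proposition 6.1.5.2]{HTT}. In particular, it preserves effective epimorphisms. It carries $\Ind(\C)$ into $\E$, because $j$ preserves filtered colimits. For $Y\in\E$ there are natural equivalences
\[
\Map_\X(aA,Y)\simeq\lim_{(yc\to A)}\Map_\E(c,Y)\simeq\Map_\E(LA,Y).
\]
We thus obtain a natural map $\eta_A\colon aA\to LA$, which is initial among the maps from $aA$ to objects of $\E$.
\end{construction}

Recall that for $n\ge-2$ every map in $\X$ factors uniquely as an $(n+1)$-connective map followed by an $n$-truncated map. We call the middle object the \emph{$n$-image}. Both classes are stable under base change, and passing to the diagonal lowers either index by one \cite[Sections 5.5.6 and 6.5.1]{HTT}.

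\begin{lemma}\label{lem.n-image}
Let $A\in\PS(\C)$ and $Y\in\E$. Then the $n$-image of any map $aA\to Y$ lies in $\E$.
\end{lemma}
\begin{proof}
We use induction on $n$. The $(-2)$-image is $Y$. Let $n\ge-1$, and let $T$ be the $n$-image. Choose an effective epimorphism $U\to A$ with $U\in\Ind(\C)$. Then $aU$ lies in $\E$, and $aU\to aA\to T$ is an effective epimorphism. Consider the maps
\[
a(U\times_AU)\simeq aU\times_{aA}aU\to aU\times_TaU\to aU\times_YaU .
\]
The first is a base change of the diagonal of $aA\to T$, and so is $n$-connective. The second is a base change of the diagonal of $T\to Y$, and so is $(n-1)$-truncated. Thus $aU\times_TaU$ is the $(n-1)$-image of a map from $a(U\times_AU)$ to an object of $\E$. It lies in $\E$ by induction, and we conclude by Lemma~\ref{lem.local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.approx}]
We first show that $\eta_A$ is $\infty$-connective. Let $aA\to T\to LA$ be its factorization through the $n$-image. Then $T\in\E$ by Lemma~\ref{lem.n-image}. The initiality of $\eta_A$ shows that $LA$ is a retract of $T$ in $\X_{aA/}$. Hence $\eta_A$ is a retract of an $(n+1)$-connective map, for every $n$.

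The $\infty$-connective maps of $\X$ are exactly the maps inverted by hypercompletion, which is left exact \cite[Section 6.5.2]{HTT}. They are therefore closed under finite limits and satisfy two-out-of-three. Now consider
\[
aA\times_{aZ}aB\simeq a(A\times_ZB)\xrightarrow{\ \eta\ }L(A\times_ZB)\to LA\times_{LZ}LB .
\]
The composite is the pullback of $\eta_A$ and $\eta_B$ over $\eta_Z$. So both it and $\eta$ are $\infty$-connective, and the same then holds for the last map.
\end{proof}

\subsection{Changing the generators}

\begin{proof}[Proof of Theorem~\ref{thm.whitehead}]
Condition (1) implies (2) by Theorem~\ref{thm.main} and Proposition~\ref{prop.filtered}. If (2) holds, then every canonical presentation is left exact by Proposition~\ref{prop.approx} and Whitehead's principle.

For the last assertion, choose a canonical presentation $L\colon\PS(\C)\to\E$ with $\D\subset\C$. Restriction $\rho\colon\PS(\C)\to\PS(\D)$ preserves limits and sifted colimits. It has a left adjoint $\rho_!$ that extends the inclusion. The unit $\mathrm{id}\to\rho\rho_!$ is an equivalence, because it is one on representables. The functor in the statement is $L\rho_!$.

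Let $w\colon A\to B$ be a map in $\PS(\C)$ such that $\pi_0A(d)\to\pi_0B(d)$ is surjective for all $d\in\G$. We claim that $Lw$ is an effective epimorphism. Let $M\subset LB$ be its image, and consider a map $yc\to B$ with $c\in\C$. For every map $d\to c$ with $d\in\G$, the composite $yd\to B$ lifts to $A$, so $d\to LB$ factors through $M$. As $\G$ is a set of generators, $c\to LB$ factors through $M$. Since $LB$ is the colimit of these objects $c$, we get $M=LB$.

If $\rho(w)$ is an equivalence, the claim applies to every $\Delta^nw$. Then $Lw$ is $\infty$-connective, and hence an equivalence. In particular, $L$ inverts the counit $\rho_!\rho\to\mathrm{id}$, so that $L\simeq(L\rho_!)\rho$. Every finite diagram in $\PS(\D)$ lifts along $\rho$, and both $\rho$ and $L$ are left exact. Therefore $L\rho_!$ is left exact. Its right adjoint is $\rho R$, and its counit $L\rho_!\rho R\to LR\to\mathrm{id}$ is an equivalence.
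\end{proof}

\section{Families of \texorpdfstring{$\mathbb{E}_\infty$}{E-infinity}-algebras}\label{sec.counter}

It remains to show that geometric realizations cannot be omitted from Theorem~\ref{thm.main}. Fix a field $k$, and let $\A=\CAlg_k$ be the $\infty$-category of all $\mathbb{E}_\infty$-algebras over $k$. It is compactly generated, with initial object $k$ and terminal object $0$.

\begin{remark}\label{rem.calg}
By Example~\ref{ex.algebras}, $\A$ is exact. A monomorphism in $\A$ is an equivalence, because this holds in the stable $\infty$-category $\Mod_k$. Consequently, \emph{every} map in $\A$ is an effective epimorphism.
\end{remark}

\begin{notation}
Let $\F=\Fam(\A)\to\Spc$ be the cartesian fibration classified by $B\mapsto\Fun(B,\A)$. An object is a pair $(B,A)$ of a space $B$, its \emph{base}, and a functor $A\colon B\to\A$. A map $(B',A')\to(B,A)$ consists of a map $f\colon B'\to B$ and a transformation $A'\to f^*A$. We identify $\A$ with the full subcategory of pairs with contractible base.
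\end{notation}

\begin{theorem}\label{thm.counter}
The $\infty$-category $\F$ has the following properties:
\begin{enumerate}
\item it is compactly generated, and its filtered colimits are left exact,
\item its coproducts are disjoint and universal,
\item it is exact, and $(\ast,k)$ is a generator,
\item it is cartesian closed and has a subobject classifier,
\item its pushouts and its geometric realizations are not universal.
\end{enumerate}
In particular, $\F$ is not locally cartesian closed, not an $\infty$-topos, and not a para-variety.
\end{theorem}

We verify these properties in turn.

\subsection{Limits and colimits of families}

\begin{remark}\label{rem.formula}
A limit in $\F$ is formed by taking the limit of the bases and then the pointwise limit of the restricted families. The colimit of a diagram $i\mapsto(B_i,A_i)$ has base $B=\colim B_i$, and its family is the colimit of the left Kan extensions of the $A_i$ to $B$ \cite[Section 4.3.1]{HTT}. The value of this family at $b\in B$ is therefore the colimit in $\A$ of the algebras $A_i(x)$, taken over the $\infty$-category of pairs $(i,x)$ with $x\in B_i\times_B\{b\}$. This indexing $\infty$-category is weakly contractible, since its classifying space is $\colim_i(B_i\times_B\{b\})\simeq\ast$.

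In particular, $\A\subset\F$ is closed under limits and weakly contractible colimits. Moreover, $(B,A)\simeq\colim_{b\in B}(\ast,A(b))$.
\end{remark}

\begin{lemma}\label{lem.presheaves}
Let $\A^\omega\subset\A$ consist of the compact objects. Then $\F$ is equivalent to the full subcategory of $\PSh(\A^\omega)$ of presheaves that carry pushouts to pullbacks. This subcategory is compactly generated, and it is closed under limits, filtered colimits, and colimits indexed by spaces.
\end{lemma}
\begin{proof}
Since $k$ is initial, evaluation $\PSh(\A^\omega)\to\Spc$ at $k$ has the constant presheaf functor as a fully faithful right adjoint. Evaluation also preserves pullbacks, so it is a cartesian fibration. Its fiber over $B$ consists of the families $(P_b)_{b\in B}$ of presheaves with $P_b(k)\simeq\ast$, and cartesian transport is restriction of families. A presheaf carries pushouts to pullbacks if and only if each of its fibers $P_b$ does. This means that each $P_b$ is left exact, that is, lies in $\Ind(\A^\omega)\simeq\A$. The first assertion follows.

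The subcategory consists of the local objects for a set of maps between compact presheaves, and so is compactly generated. It has the stated closure properties because limits, filtered colimits, and colimits indexed by spaces commute with pullbacks in $\Spc$.
\end{proof}

It follows that in $\F$, as in any presheaf $\infty$-category, filtered colimits are left exact, coproducts are disjoint, and colimits indexed by spaces are universal and commute with pullbacks.

\subsection{Exactness}
Let $\K$ be the class of maps in $\F$ whose map on bases is surjective on $\pi_0$. It is stable under base change.

\begin{lemma}\label{lem.covers}
A map in $\F$ is an effective epimorphism if and only if it lies in $\K$.
\end{lemma}
\begin{proof}
The condition is necessary, because $\F\to\Spc$ preserves limits and colimits. Conversely, let $p\colon X'\to X$ be in $\K$. If $p$ is an equivalence on bases, then the realization of its \v{C}ech nerve is computed pointwise in $\A$, and $p$ is an effective epimorphism by Remark~\ref{rem.calg}.

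In general, write $X=(B,A)$ as the colimit of the $(\ast,A(b))$. This colimit is universal, so the augmented \v{C}ech nerve of $p$ is the colimit of those of its base changes. We may thus assume that $B=\ast$. Choose a point of the base of $X'$, and let $V\to X'$ be the restriction of $X'$ to this point. Let $V_\bullet$ and $X'_\bullet$ be the \v{C}ech nerves of $V$ and $X'$ over $X$, and consider the bisimplicial object $V_m\times_XX'_n$.

For fixed $n$, it is the \v{C}ech nerve of $V\times_XX'_n\to X'_n$. This map is an equivalence on bases, so the colimit is $X'_n$. For fixed $m$, it is the \v{C}ech nerve of $V_m\times_XX'\to V_m$. This map has a section, so the colimit is $V_m$. Hence $|X'_\bullet|\simeq|V_\bullet|$ over $X$. Finally, $|V_\bullet|\simeq X$ by the first case.
\end{proof}

\begin{lemma}\label{lem.groupoids}
Every groupoid object $G$ of $\F$ is effective.
\end{lemma}
\begin{proof}
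The bases form a groupoid $B_\bullet$ in $\Spc$; let $B$ be its realization. Then $G$ lies over $(B,0)=\colim_{b\in B}(\ast,0)$, and so it is the colimit of its fibers $G^b$. Colimits over $B$ commute with pullbacks and with realizations, so it suffices to treat each $G^b$. We may therefore assume that $B=\ast$. Then $B_0$ is nonempty and $B_n\simeq B_0^{n+1}$.

Let $j\colon\F\to\X$ be given by Lemma~\ref{lem.envelope} for the class $\K$, and regard $\F$ as a full subcategory of $\X$. Let $Q$ be the realization of $G$ in $\X$, so that $G$ is the \v{C}ech nerve of $G_0\to Q$. It suffices to show that $Q\in\F$, for then $Q$ is also the realization in $\F$.

Let $V\to G_0$ be the restriction of $G_0$ to a point of $B_0$. The base change of $V\to Q$ along $G_0\to Q$ is $V\times_{G_0}G_1\to G_0$. This map is an equivalence on bases, and so lies in $\K$. Hence $V\to Q$ is an effective epimorphism in $\X$. Its \v{C}ech nerve $H$ has terms
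\[
H_n=G_n\times_{G_0^{n+1}}V^{n+1},
\]
which lie in $\F$ and have contractible bases. Thus $H$ is a groupoid in $\A$, and so is the \v{C}ech nerve of a map $V\to Z$ in $\A$. That map lies in $\K$, and is therefore an effective epimorphism in $\X$. We conclude that $Q\simeq Z$.
\end{proof}

\subsection{Products and subobjects}

\begin{lemma}\label{lem.closed}
The $\infty$-category $\F$ is cartesian closed and has a subobject classifier.
\end{lemma}
\begin{proof}
Since $\F$ is presentable, for the first assertion it suffices to show that $X\times(-)$ preserves colimits. Colimits indexed by spaces are universal, so we may take $X=(\ast,S)$ with $S\in\A$. By Remark~\ref{rem.formula}, we must then show that $S\times(-)\colon\A\to\A$ preserves weakly contractible colimits. The symmetric monoidal equivalence $\Mod_{k\times k}\simeq\Mod_k\times\Mod_k$ factors this functor as
\[
\A\xrightarrow{(S,-)}\A\times\A\simeq\A_{(k\times k)/}\to\A ,
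\]
and each of these functors preserves weakly contractible colimits.

A map in $\F$ is a monomorphism if and only if it is one on bases and pointwise. By Remark~\ref{rem.calg}, the subobjects of $(B,A)$ thus correspond to the subsets of $\pi_0B$. They are classified by $(\{0,1\},0)$.
\end{proof}

\subsection{A pushout that is not universal}

\begin{lemma}\label{lem.pushout}
The pushout $k[x]\otimes_kk[y]\simeq k[x,y]$ of ordinary polynomial rings is not universal in $\A$.
\end{lemma}
\begin{proof}
Consider the surjection $Q=k[x,y,t]/(t^2,xt,yt)\to k[x,y]$ that kills $t$. As it is surjective, the pullbacks along it of $k$, $k[x]$ and $k[y]$ in $\A$ are the ordinary rings
\[
Q_0=k[t]/(t^2),\qquad Q_1=k[x,t]/(t^2,xt),\qquad Q_2=k[y,t]/(t^2,yt).
\]
The pushout of $Q_1\leftarrow Q_0\to Q_2$ in $\A$ is the derived tensor product $Q_1\otimes_{Q_0}Q_2$. As $Q_0$-modules, $Q_1=Q_0\oplus xk[x]$ and $Q_2=Q_0\oplus yk[y]$, where $t$ acts as zero on the second summands. So $k$ is a direct summand of both. Therefore $\pi_1(Q_1\otimes_{Q_0}Q_2)$ contains $\mathrm{Tor}_1^{Q_0}(k,k)\cong k$. Since $Q$ is discrete, it is not this pushout.
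\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counter}]
Assertions (1) and (2) follow from Lemma~\ref{lem.presheaves}. Exactness follows from Lemmas~\ref{lem.covers} and~\ref{lem.groupoids}. Choosing a point in each component of $B$ gives a map $\coprod_{\pi_0B}(\ast,k)\to(B,A)$ in $\K$, so $(\ast,k)$ is a generator. Assertion (4) is Lemma~\ref{lem.closed}.

The subcategory $\A\subset\F$ is closed under pullbacks and pushouts. By Lemma~\ref{lem.pushout}, pushouts in $\F$ are therefore not universal. In view of (2) and Remark~\ref{rem.bar}, neither are geometric realizations. Hence $\F$ is not locally cartesian closed and not an $\infty$-topos, and by Theorem~\ref{thm.main} it is not a para-variety.
\end{proof}

\begin{remark}
The map $Q_1\otimes_{Q_0}Q_2\to Q$ is an equivalence on bases, and so is $\infty$-connective in $\F$ by Lemma~\ref{lem.covers}. The failure is thus of the only kind that Proposition~\ref{prop.approx} allows. Note also that $\A$ is a para-variety although $\Fam(\A)$ is not, and that, in contrast with ordinary categories, a cartesian closed $\infty$-category with finite limits and a subobject classifier need not be locally cartesian closed.
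\end{remark}

\end{document}
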